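\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rb}{\bar{\rho}_{E,p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}

\title{A simpler proof of Fermat's Last Theorem over $\Q(\sqrt{2},\sqrt{3})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khawaja and Jarvis proved that $x^n+y^n=z^n$ has only trivial solutions over $\Q(\sqrt2,\sqrt3)$ when $n\geq4$. We give a shorter proof, which needs no machine computation beyond the published results that it quotes.
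\end{abstract}

\maketitle

\section{Introduction}

The method by which Wiles \cite{Wiles} proved Fermat's Last Theorem has since been carried over to a number of totally real fields. Given a number field $K$ and an integer $n\geq 3$, one asks for the solutions of
\begin{equation}\label{Fermat}
x^n+y^n=z^n,\qquad x,y,z\in K.
\end{equation}
A solution is called non-trivial when none of its coordinates is zero.

For $n\geq4$, non-trivial solutions were ruled out over $\Q(\sqrt2)$ by Jarvis and Meekin \cite{JM}, and over further real quadratic fields by Freitas and Siksek \cite{FSsmall} and Michaud-Jacobs \cite{MJ}. Kraus \cite{Kraus} treated prime exponents over several fields of higher degree. Khawaja and Jarvis \cite{KJ} then settled the following biquadratic case.

\begin{thm}[Khawaja and Jarvis]\label{main}
For $K=\Q(\sqrt2,\sqrt3)$ and every integer $n\geq4$, all solutions of \eqref{Fermat} are trivial.
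\end{thm}

Their proof, the only one we know of, uses \texttt{Magma} throughout. For prime exponents it computes three spaces of Hilbert newforms, two elliptic curves attached to these, ray class groups, twisted norms of units, and the $K$-points of $X_0(26)$ and $X_0(34)$. For $n=9$ it uses $2$-descent on two Jacobians of dimension $4$. For $n=6$ it uses Chabauty's method, two-cover descent and elliptic curve Chabauty, and for $n=4$ a long case analysis.

We prove Theorem \ref{main} without any of these computations, and without using any lemma of \cite{KJ}. The main point is that $\zeta_K(-1)=1$. The mass formula then forces the Hamilton quaternions over $K$ to act on the Bruhat--Tits tree at $2$ with large stabilisers, and these symmetries make the relevant newforms vanish. The exponents $4$, $6$ and $9$ reduce to three classical elliptic curves of rank $0$.

As in \cite{KJ}, we rely on modularity, level lowering and the bound for torsion primes over quartic fields. The other inputs are standard theory and some published numerical facts: the ranks and gonalities attached to $X_1(26)$ and $X_1(34)$, and the classical rank statements recalled in Section \ref{sec:small}. Some of the quoted results were themselves obtained by computer.

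Section \ref{sec:mod} sets up the modular approach, and Section \ref{sec:level} studies the Frey curve at $2$. Section \ref{sec:irred} proves that its mod $p$ representation is irreducible, and Section \ref{sec:elim} disposes of the newforms. This settles the primes $p\geq13$. Section \ref{sec:small} treats the other exponents, and Section \ref{sec:other} comments on other fields. Earlier ideas are credited where they are used.

\section{The modular approach}\label{sec:mod}

From now on $K=\Q(\sqrt2,\sqrt3)$ and $L=\Q(\sqrt3)$. Let $G=\Gal(K/\Q)$, and let $\sigma$ generate $\Gal(K/L)$. Put
\[
\theta=2\cos(\pi/12)=(1+\sqrt3)/\sqrt2,\qquad\text{so that}\qquad \theta^2=2+\sqrt3,\quad \sigma\theta=-\theta .
\]
Then $\theta$ is a unit and $\OO_K=\Z[\theta]$. We have $2\OO_K=\fP^4$ and $3\OO_K=\fq^2$, where $\fP=(1+\theta)$ and $\fq=(\sqrt3)$ have residue fields $\F_2$ and $\F_9$. Both primes are stable under $G$. We write $v=\ord_\fP$. The Minkowski bound of $K$ is $9/2$, so $K$ has class number $1$. So does $L$, whose units are $\pm(2+\sqrt3)^k$.

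A non-trivial solution $(a,b,c)$ of \eqref{Fermat} will always be scaled so that $a,b,c$ are pairwise coprime elements of $\OO_K$. Since $\OO_K/\fP=\F_2$, exactly one of them is divisible by $\fP$. When $n$ is odd we may choose which one, by permuting them and changing signs.

Let $n=p\geq13$ be prime, arrange that $\fP\mid b$, and consider the Frey curve
\[
E:\ Y^2=X(X-a^p)(X+b^p),\qquad \Delta=16(abc)^{2p},\quad c_4=16(c^{2p}-a^pb^p).
\]
At each odd prime $\fl$ this model is minimal and semistable, and $p\mid\ord_\fl(\Delta)$. Write $\rb$ for the representation of $G_K=\Gal(\overline K/K)$ on $E[p]$. We use \cite[Theorem 1.1]{Box} and a special case of \cite[Theorem 7]{FSbig}, which rests on work of Fujiwara, Jarvis and Rajaei.

\begin{thm}[Box]\label{thm:box}
Elliptic curves over a totally real quartic field are modular, provided that the field does not contain $\sqrt5$.
\end{thm}

\begin{thm}[Freitas and Siksek]\label{thm:LL}
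Let $p\geq13$ be prime and let $E/K$ be a modular elliptic curve with $\rb$ irreducible. Assume that at every odd prime $E$ is semistable and its minimal discriminant has valuation divisible by $p$. Then $\rb\sim\bar\rho_{\ff,\varpi}$ for a Hilbert newform $\ff$ of parallel weight $2$, trivial character and level a power of $\fP$, and a prime $\varpi\mid p$ of its coefficient field.
\end{thm}

Every $n\geq4$ is divisible by $4$, $6$, $9$ or a prime $p\geq5$. There are therefore four things to do:
\begin{enumerate}
\item describe $\ff$ at $\fP$, up to a twist;
\item show that $\rb$ is irreducible for $p\geq13$;
\item show that no newform fits the description;
\item treat $n=5,7,11$ and $n=9,6,4$.
\end{enumerate}

\section{Computing the level up to twist}\label{sec:level}

We only need a good twist of $E$ over the completion $K_\fP$, so the units of $K$ play no part. Let $\psi$ be the character of $K_\fP(\sqrt{-a})/K_\fP$. The twist of $E/K_\fP$ by $\psi$ is
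\[
E':\ Y^2=X(X+1)(X+\lambda),\qquad \lambda=-(b/a)^p .
\]
Here $v(\lambda)=p\,v(b)$ is either $13$ or at least $17$. Case (ii) below is the calculation of \cite[Section 3]{KJ}, carried out on this model.

\begin{lem}\label{lem:local}
\begin{enumerate}[(i)]
\item If $v(\lambda)\geq17$, then $E'$ has multiplicative reduction, and inertia acts on $E'[p]$ through a non-trivial unipotent group.
\item If $v(\lambda)=13$, then $E'[p]$ has Swan conductor $3$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $Y$ by $Y+X$ and rescaling by $u\in K_\fP^*$ gives the model
\[
Y^2+\frac2u XY=X^3+\frac{\lambda}{u^2}X^2+\frac{\lambda}{u^4}X,
\]
whose discriminant has valuation $16+2v(\lambda)-12v(u)$.

In case (i) take $u=2$. The reduction is the nodal cubic $Y^2+XY=X^3$, and the valuation $2v(\lambda)-32$ is prime to $p$. The claim follows from the theory of the Tate curve.

In case (ii) take $v(u)=3$. Then $v(a_1)=1$, $v(a_2)=7$, $v(a_4)=1$ and $a_3=a_6=0$. Thus $v(b_2)>0$, and $b_8=-a_4^2$ has valuation $2$. Tate's algorithm \cite[IV.9]{Silverman} stops at type III. The discriminant has valuation $6$, so the conductor exponent is $5$ and its wild part is $3$.
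\end{proof}

We pass from $E'$ to $\ff$ by comparing conductors after a twist, as in \cite[Section 2.4]{FSbig}.

\begin{lem}\label{lem:level}
Suppose that $\rb$ is irreducible. Let $\ff$ be as in Theorem \ref{thm:LL}, with automorphic representation $\pi$. Then $\pi_\fP\otimes\psi$ has conductor exponent $1$ or $5$.
\end{lem}

\begin{proof}
Let $r$ be the restriction of $\rho_{\ff,\varpi}$ to a decomposition group at $\fP$, twisted by $\psi$. By local--global compatibility \cite{Carayol,Taylor}, $r$ and $\pi_\fP\otimes\psi$ have the same conductor. The determinant of $r$ is unramified and its reduction is $E'[p]$. Wild inertia is a pro-$2$ group, so reduction modulo $\varpi$ preserves the Swan conductor.

In case (ii) of Lemma \ref{lem:local}, wild inertia acts through a non-trivial finite group of determinant $1$, and hence fixes no non-zero vector. The exponent is $2+3=5$.

In case (i), $r$ is tame. A generator of tame inertia is conjugate to its square, so its eigenvalues satisfy $\{\alpha,\alpha^{-1}\}=\{\alpha^2,\alpha^{-2}\}$, whence $\alpha^3=1$. As $\alpha$ reduces to $1$ and $p\neq3$, we have $\alpha=1$. So inertia acts unipotently and non-trivially, and the exponent is $1$.
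\end{proof}

\section{Proving irreducibility}\label{sec:irred}

\subsection{Points of order $2p$}
We begin with the familiar device of summing conjugates in a Jacobian of rank $0$; compare \cite{GR,BN}. It will be used again in Section \ref{sec:small}.

\begin{lem}\label{lem:trace}
Let $\ell\in\{2,3\}$. Let $C/\Q$ be a smooth projective curve with good reduction at $\ell$ and Jacobian $J$. Assume that $J(\Q)$ is finite, and of odd order if $\ell=2$. Suppose that $Q\in C(K)$ and $Q_0\in C(\Q)$ agree modulo the prime of $K$ above $\ell$, and let $Q_1,\dots,Q_d$ be the distinct conjugates of $Q$. Then $Q_1+\dots+Q_d-dQ_0$ is the divisor of a function in $\Q(C)$.
\end{lem}

\begin{proof}
The prime above $\ell$ is $G$-stable, so every $Q_i$ has the same reduction as $Q_0$. The divisor therefore defines a torsion point in the kernel of $J(\Q)\to J(\F_\ell)$. This kernel has no torsion if $\ell=3$ \cite[Appendix]{Katz}, and no torsion of odd order if $\ell=2$.
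\end{proof}

\begin{lem}\label{lem:torsion}
For a prime $p\geq13$, no elliptic curve over $K$ has a $K$-point of order $2p$.
\end{lem}

\begin{proof}
By Derickx, Kamienny, Stein and Stoll \cite[Theorem 1.2]{DKSS}, a point of prime order over a quartic field has order at most $17$. So let $p=13$ or $17$, and let $Q\in X_1(2p)(K)$ be non-cuspidal. An elliptic curve over $\F_9$ has at most $16$ points, so $Q$ reduces modulo $\fq$ to a cusp. The non-rational cusps of $X_1(2p)$ have field of definition $\Q(\zeta_p)^+$, and their reductions are not defined over $\F_9$ because $9\not\equiv\pm1\pmod p$. Hence $Q$ has the same reduction as a rational cusp.

The groups $J_1(26)(\Q)$ and $J_1(34)(\Q)$ are finite \cite[Theorem 3.1]{DEHMZ}, so Lemma \ref{lem:trace} gives a non-constant function of degree at most $4$. But $X_1(26)$ and $X_1(34)$ have $\Q$-gonality $6$ and $10$ \cite[Table 1]{DvH}.
\end{proof}

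Lemma \ref{lem:torsion} is also contained in the classification of quartic torsion by Derickx and Najman \cite{DN}, which we do not need.

\subsection{The isogeny characters}
We follow the class field theory method of Momose \cite{Momose} and David \cite{David}. In \cite{KJ} it is applied to a basis of the units. It is enough to apply it to the number $2$.

\begin{lem}\label{lem:irred}
The representation $\rb$ is irreducible for every prime $p\geq13$.
\end{lem}

\begin{proof}
Suppose not, and let $\phi,\phi':G_K\to\F_p^*$ be its diagonal characters. Their product is the cyclotomic character $\chi_p$. If $v(\lambda)=13$, then $\phi\psi$ and $\phi'\psi$ are inverse to each other on inertia at $\fP$. The Swan conductor of $E'[p]$ is then even, contrary to Lemma \ref{lem:local}.

So $E/K_\fP$ is a quadratic twist of a Tate curve. We may label the characters so that $\phi^2=1$ and $\phi'^2=\chi_p^2$ on the decomposition group at $\fP$. As $E$ is semistable at odd primes, both squares are unramified at all places not above $p$, including the real places. A prime $\fp\mid p$ is unramified over $\Q$, so on its inertia group one of $\phi,\phi'$ is trivial and the other equals $\chi_p$ \cite[\S\S1.11--1.12]{Serre}.

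Let $s\leq4$ be the sum of the residue degrees $f_\fp$ of the primes $\fp\mid p$ at which $\phi$ ramifies. Evaluate the id\`ele class character $\phi^2$ at $2\in K^*$. Each such $\fp$ contributes $4^{-f_\fp}$, and every other place contributes $1$. Thus $p\mid4^s-1$. Since $p$ divides none of $3$, $15$ and $63$, we have $s=0$ or $4$.

One of $\phi^2,\phi'^2$ is therefore unramified everywhere, and so is trivial. Hence a quadratic twist of $E$, or of a curve $p$-isogenous to $E$, has a $K$-point of order $p$. That curve also has a $K$-point of order $2$, contradicting Lemma \ref{lem:torsion}.
\end{proof}

\section{Eliminating the newforms}\label{sec:elim}

\begin{thm}\label{thm:noforms}
Let $\pi$ be the automorphic representation of a Hilbert newform over $K$ of parallel weight $2$, trivial character and level a power of $\fP$. Let $\psi$ be a character of $K_\fP^*$ with $\psi^2=1$. Then the conductor exponent of $\pi_\fP\otimes\psi$ is neither $1$ nor $5$.
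\end{thm}

Together with Theorems \ref{thm:box} and \ref{thm:LL} and Lemmas \ref{lem:level} and \ref{lem:irred}, this proves Theorem \ref{main} for prime exponents $p\geq13$.

Let $B=K\langle i,j\rangle$, with $i^2=j^2=-1$ and $ij=-ji$. This algebra is ramified at the four real places and split at the odd primes, so it is also split at $\fP$. The ring $\cM=\OO_K[1/2]\langle i,j\rangle$ is a maximal $\OO_K[1/2]$-order. Let $\Gamma\subset\SL_2(K_\fP)$ be its group of elements of norm $1$.

The group $\Gamma$ acts, with finite stabilisers $\Gamma_w$, on the trivalent tree whose vertices $w=[\Lambda]$ are the homothety classes of lattices in $K_\fP^2$. The vertices at distance $k$ from $[\Lambda]$ correspond to the points of $\mathbb{P}(\Lambda/\fP^k\Lambda)$. There are two $\SL_2(K_\fP)$-orbits of vertices, which we call colours, and they alternate along every path.

We use two standard facts. The first is strong approximation: the norm one group $B^1$ is dense in its group of finite ad\`eles away from $\fP$ \cite[III.4.3]{Vigneras}. The second is Eichler's mass formula for $B^1$. For a totally definite quaternion algebra over a field $F$ of degree $d$, split at all finite places, the norm one group of a maximal order has mass $2^{-d}|\zeta_F(-1)|$; see \cite[(3.1)]{Yu} with $m=1$. For an even quadratic character $\chi_D$ of conductor $D$ we have $L(-1,\chi_D)=-\frac1{2D}\sum_{k=1}^D\chi_D(k)k^2$. Taking $D=8,12,24$ gives
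\[
\zeta_K(-1)=(-\tfrac1{12})(-1)(-2)(-6)=1 .
\]
Strong approximation identifies the classes in the mass formula with the $\Gamma$-orbits of vertices of one colour. So for each colour, summing over these orbits, we have $\sum1/\#\Gamma_w=1/16$, that is,
\begin{equation}\label{eq:mass}
\sum_w\frac{48}{\#\Gamma_w}=3 .
\end{equation}

The quotient of the tree by $\Gamma$ is known. Ingalls, Jordan, Keeton, Logan and Zaytman \cite{IJKLZ1,IJKLZ2}, following Serre, studied it in connection with quantum gates. We derive what we need directly from \eqref{eq:mass}.

\begin{lem}\label{lem:tree}
For one of the two colours, say black, every vertex $w$ has the following properties.
\begin{enumerate}[(i)]
\item $\Gamma_w$ permutes the three neighbours of $w$ transitively.
\item For each vertex $z$ at distance $3$ from $w$, some element of $\Gamma_w$ moves $z$ and fixes all vertices at distance at most $2$ from $w$.
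\end{enumerate}
\end{lem}

\begin{proof}
If $\Gamma$ has an element of order $m$, then $2\cos(2\pi/m)\in K$, so $m\mid24$. By the classification of the finite subgroups of $\mathrm{SU}_2$, every $\Gamma_w$ has order dividing $48$, and those of order $48$ are binary dihedral or binary octahedral. In particular the terms of \eqref{eq:mass} are integers. Both kinds of group of order $48$ occur as stabilisers, since the finite subgroups
\[
\bigl\langle\cos\tfrac{\pi}{12}+i\sin\tfrac{\pi}{12},\ j\bigr\rangle\qquad\text{and}\qquad\bigl\langle(1+i)/\sqrt2,\ (1+j)/\sqrt2\bigr\rangle
\]
of $\Gamma$ each fix a vertex. Let black be the colour of a vertex fixed by the first.

One black term of \eqref{eq:mass} is $1$, so every black stabiliser has order $24$ or $48$. It therefore contains an element $\omega$ of order $3$. As $\omega^2+\omega+1=0$, this element has no eigenline in $\Lambda/\fP\Lambda\cong\F_2^2$, and so it cycles the three neighbours. This proves (i).

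By (i) and the connectedness of the tree, the white vertices form a single orbit. By \eqref{eq:mass} their stabilisers have order $16$. So the binary octahedral group also fixes a black vertex, and the black sum must be $1+1+1$. Thus every black stabiliser has order $48$.

Let $w=[\Lambda]$ be black. We claim that $\Gamma_w$ contains an element
\[
\gamma=\alpha+\sqrt2\,A,
\]
where $\alpha$ is a scalar with $v(\alpha)=0$ and $A\in\End(\Lambda)$ is not scalar modulo $\fP$. If $\Gamma_w$ is binary octahedral, it is generated by elements of order $8$. By (i) one of these, $\delta$ say, is not scalar modulo $\fP$, and we take $\gamma=\delta^2=-1\pm\sqrt2\,\delta$. If $\Gamma_w$ is binary dihedral, it contains all $24$th roots of unity of the field $K(\omega)$. We take $\gamma=(\theta+\sqrt2\,\omega)/\sqrt3$, which satisfies $\gamma^2=(1+2\omega)/\sqrt3$ and $\gamma^4=-1$.

Since $v(\sqrt2)=2$, the element $\gamma$ acts trivially on $\mathbb{P}(\Lambda/\fP^2\Lambda)$. It fixes a point of $\mathbb{P}(\Lambda/\fP^3\Lambda)$ only if that point reduces to an eigenline of $A$ in $\Lambda/\fP\Lambda$. Some line is not an eigenline, and by (i) we may conjugate $\gamma$ in $\Gamma_w$ so that this line is the reduction of $z$. This proves (ii).
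\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noforms}]
Suppose that the exponent is $e\in\{1,5\}$. Let $\widehat B$ be the ring of finite ad\`eles of $B$. The Jacquet--Langlands correspondence \cite[\S16]{JL} realises the finite part of $\pi$ in the space of functions on $B^*\backslash\widehat B^*$. Choose a non-zero $\Phi$ in this realisation which is fixed by $\cM_\fl^*$ for all odd $\fl$ and which, at $\fP$, is the new vector of $\pi_\fP\otimes\psi$. Put
\[
F(g)=\psi(\det g)\,\Phi(g),\qquad g\in\GL_2(K_\fP).
\]
The element $1+\theta$ has exactly one negative conjugate, so the units of $\OO_K[1/2]$ take all signatures, and this ring has narrow class number $1$. Strong approximation then gives $\widehat B^*=B^*\GL_2(K_\fP)\prod_\fl\cM_\fl^*$. Hence $F\neq0$.

The function $F$ is left invariant under $\Gamma$. It is right invariant under the centre and under the group $U_0(\fP^e)$ of integral invertible matrices that are upper triangular modulo $\fP^e$. So $F$ is a $\Gamma$-invariant function on the paths $(w_0,\dots,w_e)$ without backtracking. The representation $\pi_\fP\otimes\psi$ has no non-zero vector fixed by a conjugate of $U_0(\fP^{e-1})$ \cite{Casselman}. Therefore
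\begin{equation}\label{eq:new}
\sum_{w_e}F(w_0,\dots,w_e)=0=\sum_{w_0}F(w_0,\dots,w_e),
\end{equation}
where in each sum the other vertices are held fixed.

Let $e=1$. One end of a given edge is black. By Lemma \ref{lem:tree}(i), the sum in \eqref{eq:new} over the other end has three equal terms, so they vanish.

Let $e=5$. In a given path one of $w_2,w_3$ is black, and by the symmetry of \eqref{eq:new} we may suppose that it is $w_2$. By Lemma \ref{lem:tree}(ii), some element of $\Gamma$ fixes $w_0,\dots,w_4$ and moves $w_5$. So the sum over $w_5$ has two equal terms, and they vanish.

In both cases $F=0$, a contradiction.
\end{proof}

\section{Small exponents}\label{sec:small}

For a non-trivial solution put $x=a/c$ and $y=b/c$, so that $x^n+y^n=1$. When $n$ is odd we now arrange that $\fP\mid c$, so that $v(x)=v(y)<0$. We use freely that the only roots of unity in $K$ are $\pm1$.

\subsection{$n=5,7,11$}
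These cases follow from the descriptions of points of low degree in \cite{GR,KT,KrausQuintic,Tzermias}, which are quoted in \cite{KJ}. For our field they can be deduced quickly from one fact, due to Faddeev \cite{Faddeev} and Gross and Rohrlich \cite{GR}: for $p=5,7,11$, the Jacobian $J$ of
\[
C:\ Y(1-Y)=X^p
\]
has finitely many rational points. The order of $J(\Q)$ is odd, because $1-4X^p$ is irreducible. The curve $C$ has genus $(p-1)/2$ and good reduction at $2$.

\begin{thm}
Equation \eqref{Fermat} has only trivial solutions for $n=p\in\{5,7,11\}$.
\end{thm}

\begin{proof}
The point $Q=(-y/x^2,\,x^{-p})\in C(K)$ reduces modulo $\fP$ to $Q_0=(0,0)$. Let $d\in\{1,2,4\}$ be its degree. By Lemma \ref{lem:trace}, some $f\in\Q(C)$ vanishes at $Q$ and has polar divisor $dQ_0$. As $Q_0$ is not a Weierstrass point, $d>(p-1)/2$. So $d=4$, the elements $x,y$ generate $K$, and $p\neq11$.

For $p/2<k\leq4$, the function $(1-Y)/X^k$ has polar divisor $kQ_0$ and takes the value $\pm x^{2k-p}y^{p-k}$ at $Q$. The function $f$ is a $\Q$-linear combination of these functions and $1$, in which $k=4$ occurs.

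Let $p=7$. Then $xy^3\in\Q$, and $x^3y\in\Q$ by symmetry. Hence $x^8,y^8\in\Q$, and $G$ changes $x$ and $y$ only by signs. Since $x^7+y^7=1$ and $xy\neq0$, these signs are trivial. So $x,y\in\Q$, a contradiction.

Let $p=5$. Then
\begin{equation}\label{eq:five}
x^3y+\beta xy^2=\alpha\qquad\text{for some }\alpha,\beta\in\Q .
\end{equation}
Put $m=xy$. The point $(m,x^5)\in C(K)$ also has degree $4$, and it reduces to $\infty$. A function with polar divisor $4\infty$ is a quadratic polynomial in $X$, so Lemma \ref{lem:trace} shows that $m$ is fixed by some $g\neq1$ in $G$. This $g$ permutes the roots $x^5,y^5$ of $T^2-T+m^5$. It cannot fix both $x$ and $y$, so it interchanges them and $x\neq y$.

Subtracting from \eqref{eq:five} its image under $g$ gives $x+y=\beta$. Hence $m\notin\Q$, and \eqref{eq:five} becomes $m(\beta^2-m)=\alpha$. So $m$ has trace $\beta^2$ from $\Q(m)$ to $\Q$. The totally positive number $(x-y)^2=\beta^2-4m$ then has trace $-2\beta^2\leq0$, which is absurd.
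\end{proof}

\subsection{Three elliptic curves over $\Q(\sqrt3)$}
We use the following classical facts. The integers $1$ and $3$ are not congruent numbers. The Fermat cubic has only its three trivial rational points. The curve $M_k:Y^2=X^3+k$ has no affine rational point for $k=6,-6,-16$; see the tables of \cite{Cassels,BSD}. The same then holds for $M_{-162}$, which is $3$-isogenous to $M_6$ and has no rational torsion.

\begin{lem}\label{lem:curves}
\begin{enumerate}[(i)]
\item Every affine $L$-point of $Y^2=X^3-X$ has $Y=0$.
\item The only $L$-points of $X^3+Y^3=Z^3$ are the three trivial ones.
\item The curve $Y^2=X^3-6$ has no affine $L$-point.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be an $L$-point and $\bar P$ its conjugate. Then $P+\bar P$ is rational, and $P-\bar P$ comes from a rational point of the quadratic twist by $3$. In (i) both are killed by $2$, so $4P=O$. The points of order $4$ have $X=\pm\sqrt{-1}$ or $\pm1\pm\sqrt2$, so $2P=O$. In (ii) and (iii) the curves are $M_{-432}$ and $M_{-6}$, whose twists are $M_{-16}$ and $M_{-162}$. So $P=\bar P$ is rational.
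\end{proof}

The next lemma is, on an isogenous curve, the opening step of the treatment of $n=9$ in \cite{KJ}, for which Khawaja and Jarvis credit discussions with Siksek.

\begin{lem}\label{lem:swap}
If $X,Y\in K$ satisfy $X^3+Y^3=1$ and $v(X)<0$, then $\sigma X=Y$.
\end{lem}

\begin{proof}
Take $O=(1:-1:0)$ as origin, so that negation interchanges $X$ and $Y$. The cubic has good reduction at $\fP$, and $P=(X:Y:1)$ reduces to $O$. Hence so does the $L$-point $P+\sigma P$. The three trivial points are distinct modulo $\fP$, so $\sigma P=-P$ by Lemma \ref{lem:curves}(ii).
\end{proof}

\subsection{$n=9$}
A descent in the manner of Euler and Kummer leads to the third curve of Lemma \ref{lem:curves}.

\begin{thm}
Equation \eqref{Fermat} has only trivial solutions for $n=9$.
\end{thm}

\begin{proof}
Lemma \ref{lem:swap} gives $\sigma(x^3)=y^3$, so $\sigma x=y$. Thus $m=xy$ and $s=x^3+y^3$ lie in $L^*$, and $x^9+y^9=1$ becomes
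\begin{equation}\label{eq:nine}
1-s^3=3s(-m)^3 .
\end{equation}
We show that $3s$ is a cube in $L$.

Put $r=\ord_\fq(x)=\ord_\fq(y)$, and note that $r\leq0$. For any $\fq$-unit $z$, the valuation $\ord_\fq(1+z^3)$ is either $0$ or at least $3$. If $\ord_\fq(s)=0$, then \eqref{eq:nine} gives $\ord_\fq(1-s^3)=2+6r$. If $\ord_\fq(s)<0$, it gives $\ord_\fq(s)=1+3r$, that is, $\ord_\fq(1+(y/x)^3)=1$. Both are impossible, so $\ord_\fq(s)>0$.

At every prime of $L$ other than $(\sqrt3)$, equation \eqref{eq:nine} shows that the valuation of $s$, and hence that of $1-s^3$, is divisible by $3$. Therefore $1-s^3=(2+\sqrt3)^k\eta^3$, where $\eta\in L$ is a unit at $\sqrt3$. Work modulo $3$ in the local ring of $L$ at $\sqrt3$. There
\[
1-s^3\equiv1,\qquad \eta^3\equiv\pm1,\qquad (2+\sqrt3)^k\equiv\pm(1-k\sqrt3),
\]
so $3\mid k$. By \eqref{eq:nine} we obtain $3s=\delta^3$ with $\delta\in L$.

Finally, $t=x+y\neq0$ and $u=(x-y)/\sqrt2$ lie in $L$ and satisfy $4s=t^3+6tu^2$. Multiplying by $6/t^3$ gives
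\[
(6u/t)^2=(2\delta/t)^3-6,
\]
contrary to Lemma \ref{lem:curves}(iii).
\end{proof}

\subsection{$n=6$}
Here Lemma \ref{lem:swap} leaves only local obstructions to check.

\begin{thm}
Equation \eqref{Fermat} has only trivial solutions for $n=6$.
\end{thm}

\begin{proof}
If $\fP\mid b$, then Lemma \ref{lem:swap} gives $\sigma(c/b)^2=-(a/b)^2$, which is impossible in a real field. The case $\fP\mid a$ is the same. So $\fP\mid c$, and the lemma gives $\sigma(x^2)=y^2$.

Write $x^3=tz$, where $t$ is a power of $1+\sqrt3$ and $v(z)\in\{0,1\}$. Since $\OO_K=\Z[\theta]$ and $\sigma\theta=-\theta$, we have $\sigma z\equiv z\pmod2$ locally at $\fP$. Hence $z^2+\sigma(z)^2\equiv2z^2\pmod4$. As $v(2z^2)\leq6<v(4)$, it follows that
\[
0=v(x^6+y^6)=v\bigl(t^2(z^2+\sigma(z)^2)\bigr)=v(2t^2z^2)=4+6v(x),
\]
which is impossible.
\end{proof}

\subsection{$n=4$}
The use of elliptic quotients to find quadratic points on the Fermat quartic goes back to Faddeev and Mordell. More general results can be found in \cite{IIO,KJ,GJ}.

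\begin{thm}
Equation \eqref{Fermat} has only trivial solutions for $n=4$.
\end{thm}

\begin{proof}
After interchanging $x$ and $y$ if necessary, $v(x)\neq0$. Put $\xi=-x^2$. The point $P=(\xi,xy^2)$ lies on $Y^2=X^3-X$, and $P+\sigma P$ is killed by $2$, by Lemma \ref{lem:curves}(i). If $P+\sigma P\neq O$, the addition formula shows that $\sigma\xi$ is one of
\[
-\frac1\xi,\qquad\frac{\xi+1}{\xi-1},\qquad\frac{1-\xi}{1+\xi}.
\]
These have valuations $-v(\xi)$, $0$ and $0$, whereas $v(\sigma\xi)=v(\xi)\neq0$. So $\sigma P=-P$, which means that $x^2\in L$ and $\sigma(xy^2)=-xy^2$. Now $y^4=1-x^4\in L$, so $\sigma y=\pm y$ and therefore $\sigma x=-x$. If $y\in L$, then $(-y^2,x^2y)$ contradicts Lemma \ref{lem:curves}(i). Hence $\sigma y=-y$ as well.

We may thus write $x=\theta A/C$ and $y=\theta B/C$, with $A,B,C\in\Z[\sqrt3]$ having no common factor. As $\theta^4=7+4\sqrt3\equiv-1\pmod4$, we get
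\[
A^4+B^4+C^4\equiv0\pmod 4 .
\]
In $\Z[\sqrt3]$ a square is $0$ or $1$ modulo $2$, so a fourth power is $0$ or $1$ modulo $4$. All three terms are therefore divisible by $4$, and $1+\sqrt3$ is a common factor of $A,B,C$. This is a contradiction.
\end{proof}

Theorem \ref{main} is now proved for every $n\geq4$.

\section{Other real biquadratic fields}\label{sec:other}

The arguments of Section \ref{sec:level} are local, and apply whenever $2$ is totally ramified in a real biquadratic field. Section \ref{sec:elim}, on the other hand, depends on the small value of $\zeta_K(-1)$. Its conclusion is false over $\Q(\sqrt2,\sqrt{11})$, where newforms of level $\fP^5$ exist \cite[Section 7]{KJ}, and we make no claim to simplify the results of \cite{KJ} for that field.

\begin{thebibliography}{99}
\small

\bibitem{BSD} B. J. Birch and H. P. F. Swinnerton-Dyer, Notes on elliptic curves I, \emph{J. Reine Angew. Math.} 212 (1963), 7--25.

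\bibitem{Box} J. Box, Elliptic curves over totally real quartic fields not containing $\sqrt5$ are modular, \emph{Trans. Amer. Math. Soc.} 375 (2022), 3129--3172.

\bibitem{BN} P. Bruin and F. Najman, A criterion to rule out torsion groups for elliptic curves over number fields, \emph{Res. Number Theory} 2 (2016).

\bibitem{Carayol} H. Carayol, Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 409--468.

\bibitem{Casselman} W. Casselman, On some results of Atkin and Lehner, \emph{Math. Ann.} 201 (1973), 301--314.

\bibitem{Cassels} J. W. S. Cassels, The rational solutions of the diophantine equation $Y^2=X^3-D$, \emph{Acta Math.} 82 (1950), 243--273.

\bibitem{David} A. David, Caract\`ere d'isog\'enie et crit\`eres d'irr\'eductibilit\'e, arXiv:1103.3892.

\bibitem{DEHMZ} M. Derickx, A. Etropolski, M. van Hoeij, J. S. Morrow and D. Zureick-Brown, Sporadic cubic torsion, \emph{Algebra Number Theory} 15 (2021), 1837--1864.

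\bibitem{DvH} M. Derickx and M. van Hoeij, Gonality of the modular curve $X_1(N)$, \emph{J. Algebra} 417 (2014), 52--71.

\bibitem{DKSS} M. Derickx, S. Kamienny, W. Stein and M. Stoll, Torsion points on elliptic curves over number fields of small degree, \emph{Algebra Number Theory} 17 (2023), 267--308.

\bibitem{DN} M. Derickx and F. Najman, Classification of torsion of elliptic curves over quartic fields, arXiv:2412.16016.

\bibitem{Faddeev} D. K. Faddeev, The group of divisor classes on some algebraic curves, \emph{Soviet Math. Dokl.} 2 (1961), 67--69.

\bibitem{FSbig} N. Freitas and S. Siksek, The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields, \emph{Compos. Math.} 151 (2015), 1395--1415.

\bibitem{FSsmall} N. Freitas and S. Siksek, Fermat's Last Theorem over some small real quadratic fields, \emph{Algebra Number Theory} 9 (2015), 875--895.

\bibitem{GJ} E. Gonz\'alez-Jim\'enez, Quadratic points on the Fermat quartic over number fields, arXiv:2602.01398.

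\bibitem{GR} B. H. Gross and D. E. Rohrlich, Some results on the Mordell--Weil group of the Jacobian of the Fermat curve, \emph{Invent. Math.} 44 (1978), 201--224.

\bibitem{IJKLZ1} C. Ingalls, B. W. Jordan, A. Keeton, A. Logan and Y. Zaytman, The Clifford-cyclotomic group and Euler--Poincar\'e characteristics, arXiv:1903.09497.

\bibitem{IJKLZ2} C. Ingalls, B. W. Jordan, A. Keeton, A. Logan and Y. Zaytman, Quotient graphs and amalgam presentations for unitary groups over cyclotomic rings, arXiv:2001.01695.

\bibitem{IIO} Y. Ishitsuka, T. Ito and T. Ohshita, Explicit calculation of the mod $4$ Galois representation associated with the Fermat quartic, \emph{Int. J. Number Theory} 16 (2020).

\bibitem{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem{JM} F. Jarvis and P. Meekin, The Fermat equation over $\Q(\sqrt2)$, \emph{J. Number Theory} 109 (2004), 182--196.

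\bibitem{Katz} N. M. Katz, Galois properties of torsion points on abelian varieties, \emph{Invent. Math.} 62 (1981), 481--502.

\bibitem{KJ} M. Khawaja and F. Jarvis, Fermat's Last Theorem over $\Q(\sqrt2,\sqrt3)$, arXiv:2210.03744.

\bibitem{KT} M. Klassen and P. Tzermias, Algebraic points of low degree on the Fermat quintic, \emph{Acta Arith.} 82 (1997), 393--401.

\bibitem{KrausQuintic} A. Kraus, Quartic points on the Fermat quintic, \emph{Ann. Math. Blaise Pascal} 25 (2018), 199--205.

\bibitem{Kraus} A. Kraus, Le th\'eor\`eme de Fermat sur certains corps de nombres totalement r\'eels, \emph{Algebra Number Theory} 13 (2019), 301--332.

\bibitem{MJ} P. Michaud-Jacobs, Fermat's Last Theorem and modular curves over real quadratic fields, \emph{Acta Arith.} 203 (2022).

\bibitem{Momose} F. Momose, Isogenies of prime degree over number fields, \emph{Compositio Math.} 97 (1995), 329--348.

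\bibitem{Serre} J.-P. Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, \emph{Invent. Math.} 15 (1972), 259--331.

\bibitem{Silverman} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. 151, Springer, 1994.

\bibitem{Taylor} R. Taylor, On Galois representations associated to Hilbert modular forms, \emph{Invent. Math.} 98 (1989), 265--280.

\bibitem{Tzermias} P. Tzermias, Algebraic points of low degree on the Fermat curve of degree seven, \emph{Manuscripta Math.} 97 (1998), 483--488.

\bibitem{Vigneras} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.

\bibitem{Wiles} A. Wiles, Modular elliptic curves and Fermat's Last Theorem, \emph{Ann. of Math.} 141 (1995), 443--551.

\bibitem{Yu} C.-F. Yu, An exact geometric mass formula, \emph{Int. Math. Res. Not.} (2008); arXiv:0706.3474.

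\end{thebibliography}

\end{document}
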